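\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Eext}{\widehat{\Ext}{}}
\newcommand{\StHom}{\underline{\operatorname{Hom}}}
\newcommand{\ed}{\operatorname{ext.deg}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Vanishing of self-extensions and subadditive functions]{Vanishing of self-extensions and subadditive functions over symmetric algebras}
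\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Diveris and Purin: over a symmetric artin algebra, the AR component of an indecomposable non-projective module whose self-extensions eventually vanish has stable type $\ZZ A_\infty$. The proof counts stable extensions in all degrees at once. It uses only the Auslander-Reiten formula and the basic properties of almost split sequences.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the position, in the Auslander-Reiten quiver of a symmetric artin algebra, of the modules that have self-extensions in only finitely many degrees. Such modules arise in two problems. One is to decide when the following condition holds.

\begin{defn}
An artin algebra $\Lambda$ satisfies the \emph{Generalized Auslander-Reiten Condition} (GARC) if, for finitely generated $M$ and $n\geq 0$, the vanishing of $\Ext^i(M,M\oplus\Lambda)$ for all $i>n$ implies $\operatorname{pd}M\leq n$.
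\end{defn}

The case $n=0$ was conjectured for all artin algebras by M.~Auslander and I.~Reiten \cite{AR}. R.~Schulz showed that (GARC) can fail \cite{Schulz}, and a counterexample with $n=0$ over a symmetric algebra has recently been announced \cite{OA}. The other problem is the Extension Conjecture of K.~Igusa, S.~Liu, and C.~Paquette.

\begin{conj}[\cite{ILP}]
A simple module $S$ over an artin algebra with $\Ext^1(S,S)\neq0$ has non-zero self-extensions in infinitely many degrees.
\end{conj}

M.~Hoshino related the vanishing of self-extensions in all positive even degrees to the boundary of $\ZZ A_\infty$ components \cite[Theorem 1.5]{Hoshino}. K.~Diveris and M.~Purin then showed that eventual vanishing is enough to determine the shape of the component. Our aim is a simpler proof of their main theorem:

\begin{thma}[\cite{DP}]\label{thm:main}
Let $\CC$ be a component of the AR quiver of a symmetric artin algebra. If some non-projective module $M$ in $\CC$ satisfies $\Ext^i(M,M)=0$ for all $i\gg0$, then the stable part of $\CC$ is isomorphic to $\ZZ A_\infty$.
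\end{thma}

The only earlier proof we know of is the one in \cite{DP}. It first treats periodic components and components with finitely many $\tau$-orbits. It then argues separately for components that are eventually $\Om$-perfect and for those that are not, in both cases using results of E.~Green and D.~Zacharia \cite{GZa,GZb} on the syzygies of irreducible maps. The proof below needs neither that theory nor any division into cases. The point is that, by duality, the stable self-extensions of $M$ also vanish in very negative degrees. The total length of stable cohomology is therefore finite throughout $\CC$. This gives $\tau$-invariant subadditive functions, and one can make additivity fail at any prescribed vertex.

The method has several predecessors. Subadditive functions were applied to AR components by D.~Happel, U.~Preiser, and C.~M.~Ringel \cite{HPR} and by P.~Webb \cite{Webb1}. T.~Okuyama \cite{Okuyama}, and K.~Erdmann and A.~Skowro\'nski \cite{ES}, built them from stable homomorphisms out of a periodic module. Dimensions of morphism spaces summed over all shifts are used for perfect complexes and compact DG modules in \cite{Webb2,Jorgensen}, and the failure of additivity of $\dim\operatorname{Hom}(M,-)$ at $M$ is used in \cite{DPW}. Lemma~\ref{lem:path} below rests on the top-degree computation of \cite[Lemma 2.1]{DP}, which we redo. Finally, Lemma~\ref{lem:ascent} and Proposition~\ref{prop:alpha} are a direct substitute for the theorem of \cite{HPR} that $A_\infty$ is the only infinite connected valued graph with a subadditive function that is not additive. No result of these papers is assumed, and neither is Riedtmann's structure theorem.

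The note is arranged as follows. Section~\ref{sec:ext} fixes notation and proves two lemmas on stable extensions. Section~\ref{sec:components} deduces Theorem~\ref{thm:main}, and then recovers the formula of \cite{DP} for the last non-zero self-extension of each module in the component. Section~\ref{sec:applications} returns to the two problems above.

\section{Stable extensions}\label{sec:ext}

Throughout, $\Lambda$ is a symmetric artin algebra over a commutative artinian ring $R$, and modules are finitely generated. We write $\ell$ for length over $R$, $\D$ for the standard duality, which preserves $\ell$, and $Y\mid X$ when $Y$ is isomorphic to a direct summand of $X$. The facts recalled before \S\ref{subsec:count} are standard; see \cite[Chapters IV, V, VII and X]{ARS}.

The syzygy functor $\Om$ is a self-equivalence of the stable category, and $\tau\cong\Om^2$. For $i\in\ZZ$ put $\Eext^i(Y,X)=\StHom(\Om^iY,X)$. These $R$-modules have finite length, agree with $\Ext^i(Y,X)$ for $i>0$, and fit into long exact sequences in each variable. We have $\Eext^0(X,X)\neq0$ if $X$ is not projective, and
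\begin{equation}\label{eq:shift}
\Eext^i(Y,\tau X)\cong\Eext^{i-2}(Y,X),\qquad \Eext^i(\tau Y,X)\cong\Eext^{i+2}(Y,X).
\end{equation}
The Auslander-Reiten formula $\D\StHom(U,X)\cong\Ext^1(X,\tau U)$, with $U=\Om^iY$, reads
\begin{equation}\label{eq:duality}
\D\Eext^i(Y,X)\cong\Eext^{-i-1}(X,Y).
\end{equation}

For $X$ indecomposable and non-projective, write the almost split sequence ending in $X$ as
\begin{equation}\label{eq:ar}
0\longrightarrow\tau X\longrightarrow E(X)\oplus P\longrightarrow X\longrightarrow0,
\end{equation}
where $P$ is projective and $E(X)$ has no non-zero projective summand. Let $\alpha(X)$ be the number of indecomposable summands of $E(X)$, counted with multiplicity. We have $E(\tau X)\cong\tau E(X)$, and for $Y$ indecomposable and non-projective
\begin{equation}\label{eq:mesh}
\text{there is an arrow }Y\to X\iff Y\mid E(X)\iff\tau X\mid E(Y).
\end{equation}
The \emph{stable part} $\CC_s$ of a component $\CC$ is the full subquiver on its non-projective vertices.

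\begin{rem}\label{rem:connected}
Suppose that a non-empty set of vertices of $\CC_s$ contains, along with each $X$, the modules $\tau^{\pm1}X$ and the indecomposable summands of $E(X)$. Then it is all of $\CC_s$. Indeed, by \eqref{eq:mesh} it is closed under taking non-projective neighbors, and the only possible neighbors of a projective vertex $Q$ are $Q/\soc Q$ and $\rad Q\cong\tau(Q/\soc Q)$.
\end{rem}

\subsection{Counting stable extensions}\label{subsec:count}

From here to the end of Section~\ref{sec:components}, $\CC$ and $M$ satisfy the hypothesis of Theorem~\ref{thm:main}.

\begin{defn}
For modules $X$ and $Y$ set
\[
h(Y,X)=\sum_{i\in\ZZ}\ell\bigl(\Eext^i(Y,X)\bigr)\ \in\ \{0,1,2,\dots,\infty\}.
\]
\end{defn}

This is additive on direct sums. By \eqref{eq:shift} and \eqref{eq:duality},
\[
h(Y,\tau X)=h(Y,X)=h(X,Y).
\]

\begin{lem}\label{lem:subadditive}
For all $X,Y\in\CC_s$ the number $h(Y,X)$ is finite, and
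\begin{equation}\label{eq:subadditive}
h(Y,E(X))\leq2\,h(Y,X),
\end{equation}
with strict inequality when $X=Y$.
\end{lem}

\begin{proof}
The sequence \eqref{eq:ar} gives exact sequences
\[
\Eext^i(Y,\tau X)\longrightarrow\Eext^i(Y,E(X))\longrightarrow\Eext^i(Y,X).
\]
Summing lengths over $i$ proves \eqref{eq:subadditive}, with infinite values allowed. By Remark~\ref{rem:connected}, it follows that $h(Y,-)$ is finite on all of $\CC_s$ as soon as it is finite at one vertex. Now $\Eext^i(M,M)=0$ for $i\gg0$ by hypothesis, and so for $i\ll0$ by \eqref{eq:duality}. Thus $h(M,M)$ is finite. Hence so is $h(M,Y)=h(Y,M)$, and hence so is $h(Y,X)$.

If $X=Y$ and $i=0$, the second map above misses the class of $1_X$. For a map that factors through a projective lifts along the epimorphism in \eqref{eq:ar}, while $1_X$ does not. The sums being finite, \eqref{eq:subadditive} is then strict.
\end{proof}

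Next we show that an infinite sectional path ends at every vertex.

\begin{lem}\label{lem:path}
For each $X_0\in\CC_s$ there are $X_1,X_2,\ldots\in\CC_s$ such that
\[
X_1\mid E(X_0)\qquad\text{and}\qquad X_{n+1}\oplus\tau X_{n-1}\mid E(X_n)\quad\text{for all }n\geq1.
\]
\end{lem}

\begin{proof}
Put $e(X)=\sup\{i:\Eext^i(X_0,X)\neq0\}$. Then $e(\tau X)=e(X)+2$ by \eqref{eq:shift}, and $e(X_0)$ is an integer because $0<h(X_0,X_0)<\infty$. Suppose that $X_n$ has been chosen with $e(X_n)$ an integer. For $i\geq e(X_n)+2$ both $\Eext^{i-1}(X_0,X_n)$ and $\Eext^i(X_0,X_n)$ vanish, so the long exact sequence of \eqref{eq:ar} gives
\begin{equation}\label{eq:top}
\Eext^i(X_0,E(X_n))\cong\Eext^i(X_0,\tau X_n)\cong\Eext^{i-2}(X_0,X_n).
\end{equation}
Hence $E(X_n)$ has an indecomposable summand $X_{n+1}$ with $e(X_{n+1})=e(X_n)+2$. If $n\geq1$, then also $\tau X_{n-1}\mid E(X_n)$ by \eqref{eq:mesh}. These two summands are not isomorphic, since $e(\tau X_{n-1})=e(X_n)$. By the Krull-Schmidt theorem their direct sum is a summand of $E(X_n)$.
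\end{proof}

\section{Components with eventually vanishing self-extensions}\label{sec:components}

We now evaluate the functions of Lemma~\ref{lem:subadditive} along the paths of Lemma~\ref{lem:path}.

\begin{lem}\label{lem:ascent}
For each $X\in\CC_s$ there is an arrow $Y\to X$ in $\CC_s$ such that $h(Y,Y)>h(Y,X)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:path} with $X_0=X$, and put $Y=X_1$ and $a_n=h(Y,X_n)$. Lemma~\ref{lem:subadditive} gives $a_{n+1}+a_{n-1}\leq2a_n$ for $n\geq1$, strictly for $n=1$. That is,
\[
a_1-a_0>a_2-a_1\geq a_3-a_2\geq\cdots.
\]
If any of these differences were negative, $a_n$ would be negative for large $n$. So $a_1>a_0$.
\end{proof}

\begin{prop}\label{prop:alpha}
We have $\alpha(X)\leq2$ for all $X\in\CC_s$, and $\alpha(U)=1$ for some $U\in\CC_s$.
\end{prop}

\begin{proof}
Given $X$, take $Y$ as in Lemma~\ref{lem:ascent} and put $f=h(Y,-)$, so that $f(Y)>f(X)$. Write $E(X)\cong Y\oplus Z_1\oplus\dots\oplus Z_r$ with each $Z_j$ indecomposable. Since $\tau X\mid E(Z_j)$, inequality \eqref{eq:subadditive} gives $2f(Z_j)\geq f(X)$. Therefore
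\[
2f(X)\geq f(Y)+\sum_{j=1}^rf(Z_j)>f(X)+\frac r2\,f(X),
\]
which forces $r\leq1$.

Keep the same $f$. Among the arrows $V\to U$ of $\CC_s$ with $f(V)>f(U)$, of which $Y\to X$ is one, choose one with $f(U)$ least. Suppose that $V\oplus Z\mid E(U)$ with $Z$ indecomposable. Then
\[
f(Z)\leq2f(U)-f(V)<f(U)=f(\tau U),
\]
and the arrow $\tau U\to Z$ contradicts the choice. Hence $E(U)\cong V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $X_0\in\CC_s$ with $\alpha(X_0)=1$, and let $X_1,X_2,\dots$ be the modules constructed in Lemma~\ref{lem:path}. Since $\alpha\leq2$,
\begin{equation}\label{eq:shape}
E(X_0)\cong X_1,\qquad E(X_n)\cong X_{n+1}\oplus\tau X_{n-1}\quad(n\geq1).
\end{equation}
By Remark~\ref{rem:connected}, every vertex of $\CC_s$ has the form $\tau^iX_n$ with $i\in\ZZ$ and $n\geq0$. The $\tau$-translates of \eqref{eq:shape} give all the arrows and their multiplicities, and these are the meshes of $\ZZ A_\infty$.

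It remains to see that the module $\tau^iX_n$ determines $n$ and $i$. By \eqref{eq:shape}, $n$ is the least length of a path in $\CC_s$ that starts at a vertex with $\alpha=1$ and ends at $\tau^iX_n$. If $\tau^kX_n\cong X_n$ with $k\neq0$, then $\Eext^{2kj}(X_n,X_n)\cong\Eext^0(X_n,X_n)\neq0$ for all $j$, although $h(X_n,X_n)$ is finite. So $i$ is determined too, and $\CC_s\cong\ZZ A_\infty$.
\end{proof}

The same construction yields the complement to Theorem~\ref{thm:main} given in \cite{DP}. Following that paper, let $\ed(X)=\sup\{i:\Ext^i(X,X)\neq0\}$, and say that $\tau^iX_n$ has \emph{quasi-length} $n$.

\begin{thm}[{\cite[Theorem 3.8]{DP}}]\label{thm:degree}
Let $m=\ed(X_0)$. If $X\in\CC_s$ has quasi-length $n$, then $\ed(X)=m+2n$ and $\Eext^{m+2n}(X,X)\cong\Eext^m(X_0,X_0)$.
\end{thm}

\begin{proof}
By \eqref{eq:shift} we may take $X=X_n$. Put $X_{-1}=0$ and $t=m+2n$. The construction in Lemma~\ref{lem:path} has $e(X_k)=m+2k$. In degree $m+2k+2$ the summand $\tau X_{k-1}$ of $E(X_k)$ contributes nothing to \eqref{eq:top}. Hence $\Eext^t(X_0,X)\cong\Eext^m(X_0,X_0)$, and $\Eext^i(X_0,X)=0$ for $i>t$.

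It now suffices to show, by induction on $k$, that $\Eext^i(X_k,X)\cong\Eext^i(X_0,X)$ for all $i\geq t$. If this holds up to $k$, then by \eqref{eq:shift} the functor $\Eext^i(-,X)$ vanishes on $\tau X_k$ and $\tau X_{k-1}$ for $i\geq t-1$. So for $i\geq t$ the sequence \eqref{eq:ar} and the decomposition \eqref{eq:shape} give
\[
\Eext^i(X_k,X)\cong\Eext^i(E(X_k),X)\cong\Eext^i(X_{k+1},X).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

We close by recalling how the two theorems bear on the problems of the introduction. These consequences, and others for particular classes of algebras, are due to Diveris and Purin \cite[Section 5]{DP}.

\begin{cor}
Let $\Lambda$ be a symmetric artin algebra.
\begin{enumerate}
\item If $\Lambda$ fails {\rm(GARC)}, then it has a component of stable type $\ZZ A_\infty$ on whose stable part $\ed$ is finite and unbounded.
\item If the components of stable type $\ZZ A_\infty$ contain no simple module, then the Extension Conjecture holds for $\Lambda$.
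\end{enumerate}
\end{cor}

\begin{proof}
A module violating (GARC) has an indecomposable non-projective summand with eventually vanishing self-extensions. Theorems~\ref{thm:main} and~\ref{thm:degree} apply to its component, which proves (1). A simple module violating the Extension Conjecture is non-projective and has eventually vanishing self-extensions, so Theorem~\ref{thm:main} gives (2).
\end{proof}

\end{document}
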